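\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Ring{\mathcal{R}}
\def\vol{\mathrm{vol}}
\def\Scal{\mathrm{Scal}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Characteristic Classes and the Values\\ of the Einstein--Hilbert Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relation between the Einstein--Hilbert action and the second Chern class is examined.
In every dimension $n\geq3$, the action is written as a Chern--Simons integral of an ordinary second Chern form.
It is then shown that the first-order action is not quantized, even on solutions.
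On any oriented four-manifold and for any non-zero cosmological constant, every real number is the action of a smooth vacuum solution, where the vielbein is allowed to degenerate.
Thus Sard's theorem fails for this action, although it is constant along every smooth family of solutions.
\end{abstract}

\section{Introduction}

Three-dimensional gravity is a Chern--Simons theory \cite{Witten}, and Chern--Simons actions in odd dimensions can restrict the gravitational constant to discrete values \cite{Zanelli}.
In four dimensions the action can be written quadratically in a curvature \cite{MM}, but that expression is not a characteristic form.
Kurihara \cite{K1} proposed that the Einstein--Hilbert action is a second Chern class of a ``co-Poincar\'e'' bundle in four dimensions only, and concluded that the action and the cosmological constant are quantized.
The construction is used again in \cite{K2,K3}.
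The argument is formal: the form called $c_2$ there has degree five, and integrality is invoked on a manifold with boundary.

This leaves two questions.
Can the action be expressed by an ordinary Chern form?
Are its values on solutions restricted in any way?
A restriction is plausible, because the action is constant along smooth families of solutions.
It takes only countably many values on the Riemannian Einstein metrics of a closed manifold \cite[12.52]{Besse}.
In three dimensions it does so even when the vielbein may degenerate.

This report treats both questions.
Theorem \ref{chern} gives an elementary Chern-form expression in every dimension, including the cosmological term.
The main result, Theorem \ref{main}, determines the set of on-shell values of the four-dimensional first-order action: it is all of $\R$ whenever $\Lambda\neq0$.

In the main result the vielbein is a gauge field and need not be invertible, as in \cite{Witten,Horowitz,Baez,KS}.
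Invertibility is assumed in \cite{K1}, but the integrality argument there does not use it.
Our solutions are degenerate on part of the manifold.
We do not determine the values taken on closed Lorentzian solutions with an everywhere invertible vielbein.

The closest earlier construction is that of Baez \cite{Baez}, who, following Reisenberger \cite{Reis}, obtained degenerate solutions supported on thickened surfaces.
Our rings are flux tubes of this kind.
The new step is to let them branch infinitely often, according to the Euclidean algorithm, so that they absorb a conical defect of arbitrary angle.
Functions with an interval of critical values go back to Whitney \cite{Whitney} and, for polynomials in infinite dimensions, to Kupka \cite{Kupka}; see also \cite{LRT}.
Those functions are designed for the purpose, whereas ours is the standard gravitational action.

\section{Einstein--Hilbert theory and Chern forms}

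Let $M$ be an oriented manifold of dimension $n\geq3$, and let $E$ be an oriented vector bundle of rank $n$ with a metric $\eta$ of signature $(-,+,\dots,+)$.
A vielbein is any smooth $E$-valued one-form $e$, and a spin connection $\omega$ is any smooth metric connection on $E$.
The torsion and curvature forms are $T=d_\omega e$ and $R=d\omega+\omega\wedge\omega$.
For compactly supported $e$, the action is
\begin{equation}\label{action}
I=\frac1{2\kappa}\int_M\epsilon_{a_1\cdots a_n}
\left(\frac{R^{a_1a_2}}{(n-2)!}-\frac{2\Lambda}{n!}\,e^{a_1}\wedge e^{a_2}\right)
\wedge e^{a_3}\wedge\cdots\wedge e^{a_n}.
\end{equation}
Put $k=2\Lambda/((n-1)(n-2))$ and $F^{ab}=R^{ab}-k\,e^a\wedge e^b$.
With products taken in the exterior algebra of $E$, the Euler--Lagrange equations are
\begin{equation}\label{eom}
e^{n-3}\wedge T=0,\qquad e^{n-3}\wedge F=0.
\end{equation}
A smooth pair $(e,\omega)$ satisfying (\ref{eom}) is called a \emph{solution}.
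Where $e$ is invertible, (\ref{eom}) says that $\omega$ is torsion free and that the metric obeys the vacuum Einstein equation.

Let $\vol=\epsilon_{a_1\cdots a_n}e^{a_1}\wedge\cdots\wedge e^{a_n}/n!$.
Multiplying the second equation by $e$ gives, on a solution,
\begin{equation}\label{onshell}
I=\frac{2\Lambda}{(n-2)\kappa}\int_M\vol .
\end{equation}
In particular, the only on-shell value for $\Lambda=0$ is zero.

\begin{remark}[\textbf{Operations on solutions}]\label{free}
Gauge transformations and pull-backs by smooth maps preserve (\ref{eom}).
For $n\geq4$, both equations hold trivially where $e=0$.
Thus it suffices to specify $\omega$ near $\supp e$ and to extend it by a partition of unity.
\end{remark}

\begin{remark}[\textbf{Three dimensions}]\label{three}
For $n=3$, a solution is a flat (anti-)de Sitter or Poincar\'e connection together with a reduction to the Lorentz group \cite{Witten}.
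On a closed manifold, the holonomies form a real algebraic variety with finitely many components, and the reductions fall into countably many homotopy classes.
Since $I$ is constant along smooth paths of solutions, it takes countably many values.
\end{remark}

To obtain a Chern form we pass to a sphere bundle, as in Chern's proof of the Gauss--Bonnet formula \cite{Chern}.
Let $g$ be a Lorentzian metric on $M$, and choose a timelike line field $L$.
The complex-bilinear extension of $g$ is positive definite on $iL\oplus L^\perp\subset TM\otimes\C$.
Let $\pi:S\to M$ be the unit sphere bundle of $iL\oplus L^\perp$, let $u$ be its tautological vector, and put $\alpha=g(u,d\pi)$.
The Levi-Civita connection projects to the complex bundle $u^\perp$ over $S$.
Write $\Omega$ for the resulting curvature and $c_2=\mathrm{Tr}(\Omega\wedge\Omega)/8\pi^2$ for its second Chern form.

\begin{theorem}[\textbf{Second Chern form in every dimension}]\label{chern}
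On a closed oriented Lorentzian manifold of dimension $n\geq3$,
\begin{equation}\label{cs}
\frac1{2\kappa}\int_M(\Scal-2\Lambda)\,\vol
=\frac{2\pi^2n}{i\kappa\,(n-2)!\,|S^{n-1}|}
\int_S\alpha\wedge(d\alpha)^{n-3}\wedge
\left(c_2-\frac{\Lambda\,(d\alpha)^2}{2\pi^2n(n-1)}\right),
\end{equation}
where $|S^{n-1}|$ is the volume of the unit sphere and $S$ is oriented by $-i\alpha\wedge(d\alpha)^{n-1}$.
\end{theorem}

\begin{proof}
Take a local orthonormal frame $u,f_1,\dots,f_{n-1}$ of $iL\oplus L^\perp$ over $S$.
Put $e^j=g(f_j,d\pi)$ and $K^j=g(f_j,\nabla u)$.
The structure equations give
\[
d\alpha=\sum_jK^j\wedge e^j,\qquad \Omega^{jl}=R^{jl}+K^j\wedge K^l.
\]
Let $\mu=\alpha\wedge\prod_j(K^j\wedge e^j)$.
Then $\alpha\wedge(d\alpha)^{n-1}=(n-1)!\,\mu$, and $\mu$ is $i$ times the product of $\vol$ with the round volume form of the fiber.
Moreover,
\[
c_2=-\frac1{8\pi^2}\sum_{j,l}\left(R^{jl}\wedge R^{jl}+2R^{jl}\wedge K^j\wedge K^l\right).
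\]
After multiplication by $\alpha\wedge(d\alpha)^{n-3}$, the first term has horizontal degree $n+2$ and vanishes.
In the second term, only the $e^j\wedge e^l$ component of $R^{jl}$ survives.
Hence
\[
\alpha\wedge(d\alpha)^{n-3}\wedge c_2
=\frac{(n-3)!}{4\pi^2}\sum_{j,l}R_{jljl}\;\mu
=\frac{(n-3)!}{4\pi^2}\bigl(\Scal-2\,\mathrm{Ric}(u,u)\bigr)\mu .
\]
The fiber average of $\mathrm{Ric}(u,u)$ is $\Scal/n$, which gives (\ref{cs}).
\end{proof}

If $\alpha$ is regarded as a connection on a trivial line bundle, (\ref{cs}) is a Chern--Simons integral for a combination of $c_1^{n-2}c_2$ and $c_1^n$.
Such an integral need not be an integer.
Indeed, for $\Lambda\neq0$ it varies continuously and non-trivially when $g$ is rescaled.
Any quantization would therefore have to come from the field equations, to which we now turn.

\section{Flux rings and their moves}

In this section $n=4$, the bundle $E$ is trivial, and $\Lambda$ is arbitrary.
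Split the fiber orthogonally as $W\oplus P$, where $P$ is a spacelike plane.
Let $J$ generate the rotations of $P$ with period $2\pi$, and let $v_0,v_1$ be an orthonormal basis of $W$; either vector may be the timelike one.
Consider fields
\begin{equation}\label{abelian}
e=\gamma\,v_0+\beta\,v_1,\qquad \omega=b+aJ,
\end{equation}
where $\beta,\gamma,a$ are real one-forms and $b$ is an $\mathfrak{so}(W)$-valued one-form.

\begin{lemma}[\textbf{Rank-two solutions}]\label{ranktwo}
If $d(\beta\wedge\gamma)=0$, and if $da=0$ wherever $e\neq0$, then (\ref{abelian}) is a solution for every $b$.
\end{lemma}

\begin{proof}
The bivector $v_0\wedge v_1$ is parallel, so $d_\omega(e\wedge e)=0$.
This is the first equation of (\ref{eom}).
In the second, the terms $e^3$ and $e\wedge db$ take values in $\bigwedge^3W=0$, and the remaining term $e\wedge da\,J$ vanishes by assumption.
\end{proof}

Fix a small $\delta>0$ and the following smooth functions on $\R$:
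\begin{itemize}
\item $\rho$ is non-decreasing, equals $0$ on $(-\infty,-\delta]$, and equals $\pi$ on $[\delta,\infty)$;
\item $f$ is supported in $(-\delta,\delta)$ and has integral one;
\item $\chi$ is supported in $(-2\delta,2\delta)$ and equals one on $[-\delta,\delta]$;
\item $\psi$ takes values in $[0,1]$, is supported in $(-3\delta,3\delta)$, and equals one on $[-2\delta,2\delta]$.
\end{itemize}
Below we use the signed distance from two fixed surfaces and one fixed curve.
We take $\delta<1/12$ so small that these have tubular neighborhoods of radius $3\delta$.

\begin{definition}[\textbf{Rings and moves}]
Let $(r,\phi,z)$ be cylindrical coordinates on $\R^3$, and put $y=r-1$.
The \emph{ring} $\Ring(A,\theta)$ of flux $A$ and angle $\theta$ is the field (\ref{abelian}) on $\R^3$ with $b=0$ and
\begin{equation}\label{ring}
\beta=A\sin\rho(y)\,f(z)\,dz,\qquad
\gamma=\chi(z)\,d\rho(y),\qquad
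a=\psi(y)\psi(z)\,\theta\,\frac{d\phi}{2\pi}.
\end{equation}
A sum of rings denotes translates lying in disjoint balls of radius two, and $\emptyset$ denotes the zero field.

A \emph{move} $X\to Y$ is a compactly supported solution on $\R^3\times[0,1]$, with $\operatorname{rank}e\leq2$, that equals the pull-back of $X$ near $s=0$ and of $Y$ near $s=1$.
Here $s$ is the last coordinate.
A family of moves is \emph{linear} if it satisfies the hypotheses of Lemma \ref{ranktwo} with $b=0$, the form $\gamma$ is independent of the parameters, and $\beta$ and $a$ are linear in them.
\end{definition}

Moves can be reversed and concatenated, and a move can be performed while distant rings stay at rest.
Any two placements of the same rings are joined by a linear move: slide the balls along paths $c_j(s)$ that keep them disjoint, and pull each ring back by $(x,s)\mapsto x-c_j(s)$.
We use these translations without further mention.

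\begin{lemma}[\textbf{Elementary moves}]\label{moves}
The following moves exist, and the first two are linear:
\begin{enumerate}
\item[(a)] $\Ring(A+A',\theta)\to\Ring(A,\theta)+\Ring(A',\theta)$;
\item[(b)] $\Ring(A,\theta+\theta')\to\Ring(A,\theta)+\Ring(A,\theta')$;
\item[(c)] $\Ring(A,0)\to\emptyset$;
\item[(d)] $\Ring(A,\theta)\to\Ring(A,\theta+4\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Phi'=f$, and let $c(s)$ run from $0$ to $5$ and be constant near the ends.
Put
\[
H=A\,\Phi(z)+A'\,\Phi(z-c(s)),\qquad \beta=\sin\rho(y)\,dH .
\]
In the formula for $\gamma$, replace $\chi(z)$ by a cutoff $\tilde\chi(z,s)$ that equals one where $|z|\leq\delta$ or $|z-c(s)|\leq\delta$.
In the formula for $a$, replace $\psi(z)$ by a cutoff $\tilde\psi(z,s)$ that equals one near $\supp\tilde\chi$.
Choose both to agree, near the ends, with the cutoffs of the initial and final rings.
Then $\beta\wedge\gamma=dH\wedge\sin\rho\,d\rho$ is closed, and $a$ is closed near $\supp e$.

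(b) Fix a pair of pants $\Sigma\subset\R^2\times[0,1]$, vertical near the ends, that joins the unit circle to two distant unit circles.
Let $y$ now be the signed distance from $\Sigma$, positive outside, and define $\beta$ and $\gamma$ by (\ref{ring}).
Their product is the pull-back of a two-form on the $(y,z)$-plane, so it is closed.

The initial circle is homologous in $\Sigma$ to the sum of the final circles.
Hence there are closed one-forms $\sigma_1,\sigma_2$ on $\Sigma$ such that $\sigma_j$ equals $d\phi/2\pi$ near the initial circle and the $j$th final circle, and vanishes near the other final circle.
Extend them by normal projection, and put $a=\psi(y)\psi(z)(\theta\sigma_1+\theta'\sigma_2)$.

(c) Repeat (b) with a disc in place of $\Sigma$ and with $a=0$.

(d) Take a subgroup $SO(3)$ of the Lorentz group that contains the rotations of $P$.
Since $\pi_1(SO(3))=\Z/2$, there is a smooth map $h:[0,1]\times S^1\to SO(3)$ with $h(0,\phi)=1$ and $h(1,\phi)=\exp(2\phi J)$.
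Let $\lambda(s)$ rise from $0$ to $1$ and be constant near the ends.
Apply the gauge transformation $h(\lambda(s)\psi(y)\psi(z),\phi)$ to the static ring.
Near $s=1$ and near $\supp e$, it fixes $W$ pointwise and adds $2\,d\phi$ to $a$.
Near $s=1$ the result thus differs from $\Ring(A,\theta+4\pi)$ only in the connection away from $\supp e$, which can be corrected by Remark \ref{free}.
\end{proof}

Rules (a), (b) and (d) are analogous to those for the length--angle pairs in the Dehn invariant of a polyhedron.
They preserve $\sum A\otimes\theta\in\R\otimes_\Z(\R/4\pi\Z)$, so finitely many elementary moves cannot remove a ring with $A\neq0$ and $\theta/\pi$ irrational.
Infinitely many can, without loss of smoothness.

\begin{theorem}[\textbf{Absorption of a ring}]\label{absorb}
For all real $A$ and $\theta$, there is a move $\Ring(A,\theta)\to\emptyset$.
\end{theorem}

\begin{proof}
(Reduction): Call a positive irrational number \emph{good} if the partial quotients of its continued fraction satisfy $q_j=O(j^2)$.
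Almost every positive number is good, because $\sum j^{-2}<\infty$ \cite[Theorem 30]{Khinchin}.
Hence every positive number is a sum of two good numbers.
By (d) and (b), we may assume that $\theta/4\pi$ is good.

Put $p=A/4\pi$, and define a pair of rings in two fixed balls by
\[
\Pi(x_1,x_2)=\Ring(px_2,x_1)+\Ring(-px_1,x_2).
\]
The reverse of (c), followed by (d), creates $\Ring(-p\theta,4\pi)$ from $\emptyset$.
This gives a move $\Ring(A,\theta)\to\Pi(\theta,4\pi)$.

(Euclidean algorithm): By (b) and the reverse of (a),
\[
\Pi(x_1,x_2)\to\Ring(px_2,x_1-x_2)+\Ring(px_2,x_2)+\Ring(-px_1,x_2)\to\Pi(x_1-x_2,x_2).
\]
Splitting the second ring instead gives $\Pi(x_1,x_2)\to\Pi(x_1,x_2-x_1)$.
Fix these two families of moves once and for all.
They are linear in $(x_1,x_2)$, and their supports lie in a common set $Q\times[0,1]$ with $Q\subset\R^3$ compact.

Start from $(\theta,4\pi)$ and repeatedly subtract the smaller entry from the larger.
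Place the move for the $m$th subtraction on $\R^3\times[m-1,m]$.
This defines a smooth field on $\R^3\times[0,\infty)$, supported over $Q$, that satisfies the hypotheses of Lemma \ref{ranktwo}.

(Decay): The Euclidean remainders obey $r_{j+2}<r_j/2$, and the first $j$ divisions take $O(j^3)$ subtractions.
After $m$ subtractions, both entries are therefore $O(\exp(-Cm^{1/3}))$ for some $C>0$.
By linearity, the coefficients of $\beta$ and $a$, and each of their derivatives, are $O(\exp(-Cs^{1/3}))$.
Those of $\gamma$ are bounded with each of their derivatives, since only two forms $\gamma$ occur on the unit intervals.

Choose a smooth function $w(s)>0$ that equals one near $s=0$ and equals $\exp(-s^{1/4})$ for large $s$.
Replace $(\beta,\gamma)$ by $(\beta/w,\,w\gamma)$.
This changes neither $\beta\wedge\gamma$ nor $\supp e$, so the field is still a solution.
All of its coefficients and their derivatives now decay faster than any power of $s$.

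Finally, substitute $s=t/(1-t)$.
This introduces only factors of polynomial growth in $s$ into the coefficients and their derivatives.
Thus $e$ and $\omega$ vanish to infinite order at $t=1$ and extend smoothly by zero to $t\geq1$.
The extension is a solution, and rescaling $t$ gives the required move.
\end{proof}

\section{Values of the four-dimensional Einstein--Hilbert action}

We next construct solutions with a conical defect whose action depends on the angle, and then remove the defect by Theorem \ref{absorb}.

We use the following part of Thurston's theory of hyperbolic Dehn surgery \cite{Thurston}, in the form given in \cite[Section 4]{NZ}.
Let $N$ be the exterior of a hyperbolic knot in $S^3$, such as the figure-eight knot.
There is a holomorphic family of representations $\pi_1(N)\to PSL(2,\C)=SO_0(1,3)$, with parameter $q$ near $0\in\C$.
For $q\neq0$, the meridian and longitude act along a common axis with complex lengths
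\begin{equation}\label{nz}
q\quad\text{and}\quad \tau q+O(q^3),\qquad \operatorname{Im}\tau\neq0 .
\end{equation}

\begin{theorem}[\textbf{Values of the action}]\label{main}
Let $M$ be an oriented four-manifold, let $O\subset M$ be a non-empty open set, and let $\Lambda\neq0$.
For every $I_0\in\R$, there is a smooth solution $(e,\omega)$ on $E$ such that $e$ has compact support in $O$ and $I(e,\omega)=I_0$.
\end{theorem}

\begin{proof}
The substitution $(e,\Lambda)\mapsto(\lambda e,\Lambda/\lambda^2)$ preserves solutions and multiplies $I$ by $\lambda^2$.
We may therefore assume $k=\pm1$.
Order the basis of $W$ so that $\eta(v_0,v_0)=k$, and let $B\in\mathfrak{so}(W)$ satisfy $Bv_0=v_1$.

(Flat connections): Take a closed tubular neighborhood $U$ of the figure-eight knot, with coordinates $z\in\R/\Z$, $r\leq8$ and $\phi$, in which the $z$-circles are longitudes.
Put $N=S^3\setminus\{r<7\}$.
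Take $q$ purely imaginary in (\ref{nz}).
For $\theta$ in a small interval $\Theta$ of positive numbers, this gives a smooth family of flat Lorentz connections $\omega_0$ on $N$.
In a suitable frame on the collar $7\leq r\leq8$,
\begin{equation}\label{collar}
\omega_0=\ell\,B\,dz+\Bigl(\zeta\,dz+\theta\,\frac{d\phi}{2\pi}\Bigr)J,
\end{equation}
where $\ell$ and $\zeta$ are smooth functions of $\theta$.
Since $\operatorname{Im}\tau\neq0$, we have $\ell\neq0$ on $\Theta$.

Use the collar frame to extend the bundles trivially over $U$.
Parallel transport along $\Theta$, by a connection that is trivial over $U$, identifies them with a single bundle on $S^3$ with a fixed frame over $U$.
This bundle is trivial, since $\pi_2(SO_0(1,3))=0$.
Each component of the quadric $\eta(v,v)=k$ is simply connected, and $U$ retracts onto a circle.
Hence the section $v_0$ over $U$ extends to a section $v$ over $S^3$ with $\eta(v,v)=k$.

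(Suspension): Put $\xi=d_{\omega_0}v$.
Then $d_{\omega_0}\xi=0$ and $\eta(v,\xi)=0$.
On $N\times\R$, with last coordinate $t$ and $\rho=\rho(t)$, define
\begin{equation}\label{susp}
e=v\,d\rho+\sin\rho\;\xi,\qquad
\omega^{ab}=\omega_0^{ab}+k(1-\cos\rho)\,(v^a\xi^b-v^b\xi^a).
\end{equation}
We have $d_{\omega_0}e=(1-\cos\rho)\,\xi\wedge d\rho$, and $(\omega-\omega_0)\wedge e$ is its negative.
Thus $T=0$.
The curvature is
\begin{align*}
R^{ab}&=k\sin\rho\,d\rho\wedge(v^a\xi^b-v^b\xi^a)
+k\bigl[2(1-\cos\rho)-(1-\cos\rho)^2\bigr]\xi^a\wedge\xi^b\\
&=k\,e^a\wedge e^b .
\end{align*}
Hence (\ref{susp}) is a solution, with $e=0$ for $|t|\geq\delta$.
On the collar it has the form (\ref{abelian}), with
\begin{equation}\label{bdry}
\gamma=d\rho,\qquad \beta=\ell\sin\rho\,dz,\qquad a=\zeta\,dz+\theta\,\frac{d\phi}{2\pi}.
\end{equation}

Let $I(\theta)$ be its action on $N\times\R$.
By the field equations, only the boundary term remains in the first variation:
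\begin{equation}\label{schlafli}
\frac{dI}{d\theta}
=\frac1{4\kappa}\int_{\partial N\times\R}\epsilon_{abcd}\,\frac{\partial\omega^{ab}}{\partial\theta}\wedge e^c\wedge e^d
=\pm\frac1\kappa\int_{\partial N\times\R}\frac{\partial a}{\partial\theta}\wedge\beta\wedge\gamma
=\pm\frac{2\ell}{\kappa}\neq0 .
\end{equation}
This is a form of the Schl\"afli formula.
It shows that the values $I(\theta)$ fill an interval.

(Filling the knot): Fix $\theta$.
We extend the solution to $r<7$ within the class of Lemma \ref{ranktwo}.
In each of the following shells, $\lambda(r)$ rises from $0$ to $1$ as $r$ decreases and is constant near the ends.
\begin{enumerate}
\item On $6\leq r\leq7$, multiply $b$ by $1-\lambda$.
\item On $5\leq r\leq6$, replace $dz$ in $\beta$ by $dz+d(\lambda\,\Psi(z))$.
Here $\Psi'=f-1$ on $\R/\Z$, which is solvable because $f$ has integral one.
The form $\beta\wedge\gamma$ remains a product of closed forms, and at the inner end $\beta=\ell\sin\rho\,f(z)\,dz$.
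\item On $4\leq r\leq5$, multiply $\gamma$ by $1-\lambda+\lambda\chi(z)$.
This leaves $\beta\wedge\gamma$ unchanged.
\item On $3\leq r\leq4$, the vielbein is supported in $|z|\leq2\delta$, where $z$ is single valued.
Near this support, replace $\zeta\,dz$ in $a$ by $d((1-\lambda)\zeta z)$.
\end{enumerate}
Near $r=3$ and near $\supp e$, the field is now given by (\ref{ring}), with $A=\ell$ and $y=t$.

In the $(r,t)$-half-plane, fix a smooth curve that runs inward along $t=0$ to $r=2$, bends upward, and follows the line $r=1$ for $t\geq1$.
Let $y$ be the signed distance from this curve, so that $y=t$ along its first part and $y=r-1$ along its last.
Continue the field along the curve by (\ref{ring}).
As in Lemma \ref{moves}(b), it is a solution.

For $t\geq1$ the field is the static ring $\Ring(\ell,\theta)$ in the chart $\{r<7,\ |z|<1/2\}$ of $S^3$.
Identify this chart with $\R^3$ by a diffeomorphism that is the identity near the ring, and attach the move of Theorem \ref{absorb} on $2\leq t\leq3$.
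Set $e=0$ elsewhere, and extend $\omega$ by Remark \ref{free}.

We obtain a smooth solution on $S^3\times\R$ with compactly supported vielbein.
Outside $N\times\R$ the rank of $e$ is at most two, so $\vol=0$ there.
By (\ref{onshell}), the action is $I(\theta)$.

(All real numbers): Let $G$ be the set of actions of solutions on $\R^4$ with compactly supported vielbein.
It contains an interval, because $S^3\times\R\cong\R^4\setminus\{0\}$ and our bundle is trivial.
It is closed under negation, by pulling back with a reflection.
It is closed under addition, by translating the supports apart and using Remark \ref{free}.
A subgroup of $\R$ that contains an interval is $\R$ itself.
Finally, identify $\R^4$ with a ball in $O$, over which $E$ is trivial, and extend to $M$ by Remark \ref{free}.
\end{proof}

Equation (\ref{schlafli}) is compatible with the constancy of $I$ along smooth families.
Each filled solution is smooth, but it depends on $\theta$ through a continued fraction, and this dependence is not smooth.

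\begin{corollary}[\textbf{Absence of quantization}]
Let $\Lambda\neq0$, and let $M$ be a closed oriented four-manifold.
On the solutions of (\ref{eom}), neither $I$ nor $\Lambda\int_M\vol$ is a function of an invariant with countably many values.
In particular, neither is determined by finitely many Chern numbers, whatever auxiliary bundles and manifolds are used to define them.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and (\ref{onshell}), both quantities take every real value.
\end{proof}

\begin{example}[\textbf{Euclidean de Sitter space}]\label{euclid}
Theorem \ref{main} also holds in Riemannian signature when $\Lambda>0$.
Section 3 is unchanged, with $W$ now a Euclidean plane.
In the proof of Theorem \ref{main}, take the unknot.
Its group is generated by the meridian, and its longitude is trivial.
Since $\exp(2\pi B)=1$, the connection (\ref{collar}) with $\ell=2\pi$ and $\zeta=0$ extends flatly over $N$ for every $\theta$.
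We have $\pi_2(SO(4))=0$, and the quadric is $S^3$, so the rest of the proof applies.
The countability of the values on Einstein metrics \cite[12.52]{Besse} thus does not extend to the first-order theory.
\end{example}

\begin{example}[\textbf{Higher dimensions}]\label{higher}
For $\Lambda>0$, Theorem \ref{main} holds in every dimension $n\geq4$, in both signatures.
Normalize $k=1$, and let $(e,\omega)$ be a solution on $\R^n$ with compactly supported vielbein.
Choose a compactly supported function $\chi_0$ on $\R^n$ that equals one near $\supp e$.
On $\R^n\times\R$, add a spacelike internal direction $*$ and put
\[
\tilde e^a=\sin\rho\;e^a,\qquad \tilde e^*=\chi_0\,d\rho,\qquad
\tilde\omega^{ab}=\omega^{ab},\qquad \tilde\omega^{a*}=\cos\rho\;e^a .
\]
Near $\supp e\times\R$, direct substitution gives
\[
\tilde T^a=\sin\rho\;T^a,\qquad \tilde T^*=0,\qquad
\tilde F^{ab}=F^{ab},\qquad \tilde F^{a*}=\cos\rho\;T^a .
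\]
Every term of $\tilde e^{\,n-2}$ contains the factor $e^{n-3}$, so the field equations in dimension $n+1$ hold there.
Elsewhere $\tilde e$ has rank at most one, and $\tilde e^{\,n-2}=0$.
Up to sign, the total volume is multiplied by $\int_0^\pi\sin^n\!\rho\,d\rho$.
The claim follows from (\ref{onshell}) by induction on $n$.
\end{example}

\section{Summary}

The Einstein--Hilbert action is a Chern--Simons integral of a second Chern form in every dimension $n\geq3$, but this does not quantize it.
For the four-dimensional first-order action, the set of on-shell values is $\{0\}$ when $\Lambda=0$ and $\R$ when $\Lambda\neq0$.
The reason is that a conical defect of any angle can be absorbed by a smooth vacuum field of zero volume.
For $\Lambda>0$, Remark \ref{three} and Example \ref{higher} settle all dimensions: on a closed oriented manifold, the set of values is countable for $n=3$ and is $\R$ for $n\geq4$.

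\end{document}
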